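\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dD}{\mathscr D}

\begin{document}

\title[Natural boundaries of zeta functions]{Natural boundaries and the analytic continuation of zeta functions on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the zeta function of an elliptic operator on a conic manifold can be continued, for operators of any order and for every closed realization satisfying the standard ray conditions. Exactly two things can happen. Either the zeta function continues along all paths that avoid a discrete set of poles and logarithmic branch points, or it continues in this way up to a line $\Re s=\sigma\le0$ which is a natural boundary. We show that the second case occurs, with every $\sigma\le 0$, for semibounded self-adjoint realizations of the Laplace--Beltrami operator on surfaces with spiral cone points. It also occurs for the Paneitz operator on a four-manifold with one exact conical singularity. In the basic example the relative zeta determinant survives and involves a Mahler measure. The dichotomy rests on a theorem about rational functions on a torus: along an irrational line, their frequencies are either locally finite or dense.
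\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Zeta functions and a wall of singularities}

On a closed manifold, the zeta function of an elliptic operator with a ray of minimal growth is meromorphic on $\C$ \cite{See}. This fact underlies zeta determinants, analytic torsion and Casimir energies. At a conical singularity one has to choose a realization of the operator. For the Friedrichs realization of a Laplacian, meromorphy persists \cite{BS,Ch}. Other realizations produce poles in unexpected places \cite{FMPS,FPW,Moo}, and Kirsten, Loya and Park \cite{KLP1} discovered that for $-d^2/dr^2-1/(4r^2)$ they produce a logarithmic branch point. The same authors then found poles of arbitrary order and infinitely many branch points for Laplace type operators on exact cones \cite{KLP2}. See \cite{FPS} for related Sturm--Liouville problems.

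In all these examples the singularities are isolated, so one can still travel around them through the whole plane. For a general realization of a general cone operator, continuation has been established in the half-plane $\Re s>0$ \cite{GKM3,GKM4}. This article describes what lies beyond that half-plane.

There may be nothing beyond it. For $0<\nu<1$, $\beta\in\R$ and small $\eps$, consider the metric
\begin{equation}\label{spiral}
g_\beta=(1+\eps\cos 2y)\Big(dr^2+\nu^{-2}(r\,dy+\beta\,dr)^2\Big),\qquad r>0,\quad y\in\R/2\pi\Z ,
\end{equation}
which is homogeneous under dilations of $r$. If $\eps=0$, the substitution $\vartheta=y+\beta\log r$ shows that it is the flat cone of angle $2\pi/\nu$. In general the conformal factor is constant along logarithmic spirals, and we call \eqref{spiral} a \emph{spiral cone}. Take a closed surface with two such points, with $\beta=1$ and $\beta=\sqrt2$. We shall see that for small $\eps>0$ its Laplacian has a one-parameter family of semibounded self-adjoint realizations whose zeta functions cannot be continued across any point of the imaginary axis.

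\subsection{Realizations of cone operators}

Let $M$ be a compact manifold with boundary and let $r$ be a boundary defining function. A \emph{cone operator} of order $m>0$ is a differential operator on the interior of $M$, acting on sections of a Hermitian bundle, which near $\partial M$ has the form
\[
A=r^{-m}\sum_{j+|\alpha|\le m}a_{j\alpha}(r,y)\,(r\partial_r)^j\partial_y^\alpha
\]
with coefficients smooth up to $r=0$. It acts in the $L^2$ space of a smooth positive density multiplied by a power of $r$. We assume that $A$ is elliptic, meaning that its principal symbol, written in the covariables of $\partial_r$ and $r^{-1}\partial_y$, is invertible up to $r=0$. The minimal domain $\dD_{\min}$ then has finite codimension in the maximal domain $\dD_{\max}$ \cite{Les}, and each space $\dD$ between the two defines a closed \emph{realization} $A_\dD$.

Freezing the coefficients at $r=0$ gives a model operator $A_\wedge$ on the infinite cone, and $\dD$ determines a domain $\dD_\wedge$ for it \cite{GKM1,GKM2}. We call $A_\dD$ \emph{admissible} if there is a closed sector $\Lambda$ with nonempty interior such that the principal symbol has no eigenvalue in $\Lambda$ and
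\[
\|(A_{\wedge,\dD_\wedge}-\la)^{-1}\|=\mathcal O(|\la|^{-1})\qquad\text{for large }\la\in\Lambda .
\]
These are the standard ray conditions. They imply that $A_\dD$ has discrete spectrum and obeys the same resolvent bound \cite{GKM1}. If $A$ is formally self-adjoint, and $A$ and the density are homogeneous in $r$ near $\partial M$, then every self-adjoint realization is admissible. Indeed, $\dD$ and $\dD_\wedge$ are given by the same Lagrangian subspace of boundary values, so the model is self-adjoint too.

Fix a ray $\arg\la=\theta$ interior to $\Lambda$. For large $\Re s$ put
\[
\zeta(s,A_\dD):=\sum_{\la_j\ne0}\la_j^{-s},\qquad \theta-2\pi<\arg\la_j\le\theta ,
\]
where the eigenvalues are repeated according to algebraic multiplicity.

\subsection{The resolvent and the zeta function}

The most general result on the resolvent is due to Gil, Krainer and Mendoza.

\begin{theorem}[Cf.\ \cite{GKM3,GKM4}]\label{thm-known}
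Let $A_\dD$ be admissible and let $\ell m>\dim M$. Then $(A_\dD-\la)^{-\ell}$ is of trace class, and as $|\la|\to\infty$ in $\Lambda$,
\begin{equation}\label{gkm}
(-\la)^\ell\Tr(A_\dD-\la)^{-\ell}\sim\sum_{j=0}^\infty\la^{\sigma_j}R_j(\la^{i\mu_1},\dots,\la^{i\mu_N},\log\la).
\end{equation}
Here $\mu_1,\dots,\mu_N$ are real, $\sigma_0>\sigma_1>\cdots\to-\infty$, and each $R_j$ is a quotient $p_j/q_j$ of polynomials such that $q_j(\la^{i\mu_1},\dots,\la^{i\mu_N},\log\la)$ is bounded away from zero for large $\la\in\Lambda$. Moreover:
\begin{enumerate}[(1)]
\item $R_j$ is constant when $\sigma_j>0$, so $\zeta(s,A_\dD)$ is meromorphic in $\Re s>0$.
\item If $\dD_\wedge$ is invariant under dilations, as it is for a Friedrichs realization, then all $R_j$ are polynomials in $\log\la$ alone, so $\zeta(s,A_\dD)$ is meromorphic on $\C$.
\end{enumerate}
\end{theorem}

A set is \emph{locally finite} if its bounded subsets are finite. Let $-\infty\le\sigma<\infty$. We say that a function holomorphic for large $\Re s$ is \emph{of logarithmic type} in $\Re s>\sigma$ if there is a locally finite set $S$ in this half-plane such that:
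\begin{itemize}
\item the function continues along every path in the half-plane that avoids $S$;
\item any two of its branches differ by an entire function;
\item near $s_0\in S$, every branch is a meromorphic function plus an entire multiple of $\log(s-s_0)$.
\end{itemize}
The line $\Re s=\sigma$ is a \emph{natural boundary} if no branch extends meromorphically to a neighborhood of any of its points.

\begin{theorem}\label{thm-main}
For every admissible realization $A_\dD$ of an elliptic cone operator, exactly one of the following holds.
\begin{enumerate}[(1)]
\item $\zeta(s,A_\dD)$ is of logarithmic type in all of $\C$.
\item There is a real number $\sigma\le0$ such that $\zeta(s,A_\dD)$ is of logarithmic type in $\Re s>\sigma$ and the line $\Re s=\sigma$ is a natural boundary.
\end{enumerate}
\end{theorem}

Thus the poles and logarithms of \cite{KLP1,KLP2} are the only isolated singularities that can ever occur, and a single accumulation point of singularities forces a whole line of them. The next theorem shows that Theorem \ref{thm-main} is optimal, already for scalar Laplacians in dimension two.

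\begin{theorem}\label{thm-lap}
Let $X$ be a closed oriented surface and let $\sigma\le0$. There are a metric on $X$, smooth except at finitely many spiral cone points, and a semibounded self-adjoint realization of its Laplace--Beltrami operator, for which case \textup{(2)} of Theorem \ref{thm-main} holds with this $\sigma$. The parameter $\eps>0$ may be arbitrarily small.

For $\sigma=0$ two cone points suffice, $\nu\in(0,1)$ is arbitrary, and the conclusion holds for every member of a family $\Delta_\gamma$, $\gamma\in\R$, of rank one perturbations of the Friedrichs realization $\Delta_F$.
\end{theorem}

These realizations couple different singular points, and the cones are not exact. Neither feature is needed if one passes to a geometric operator of order four.

\begin{theorem}\label{thm-pan}
There is a closed hyperbolic surface $\Sigma$ with the following property. Let $X$ be a compact Riemannian four-manifold with one singular point, near which it is the exact cone $dr^2+r^2g_{\Sigma\times S^1}$. Then the Paneitz operator of $X$ has a family of self-adjoint realizations $P_U$, $U\in\mathrm U(2)$, such that for almost every $U$ the imaginary axis is a natural boundary of $\zeta(s,P_U)$. Here $\theta=\pi/2$.
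\end{theorem}

\begin{remark}
Natural boundaries are familiar for zeta functions of fractal strings \cite{LRZ}. We know of no earlier example among cone operators.
\end{remark}

\begin{remark}
The proof tells which case occurs. Expand $R_j$ as a Fourier series in $\la^{i\mu_1},\dots,\la^{i\mu_N}$. Case (1) holds if the set of frequencies present is locally finite for every $j$. Otherwise $\sigma=\sigma_j$ for the first $j$ at which this fails. In particular, a natural boundary requires two incommensurable frequencies.
\end{remark}

\subsection{A formula for the zeta determinant}

Comparison formulas for determinants on conic surfaces are usually stated for realizations whose zeta functions are regular at $s=0$; see \cite{HK,Liou}. In \cite{KLP1} a determinant is defined after subtracting a single term $s\log s$. For $\Delta_\gamma$ the origin lies on the natural boundary, yet a one-sided derivative exists there. The secular function $F$ of $\Delta_\gamma$, defined in \eqref{secular}, satisfies
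\begin{equation}\label{Phi}
F(-\tau)=\tau^\nu\,\Phi(\log\tau,\sqrt2\log\tau)+\mathcal O(1)\qquad\text{as }\tau\to\infty,
\end{equation}
where $\Phi$ is a positive trigonometric polynomial in two variables.

\begin{theorem}\label{thm-det}
Let $\tau>0$ be such that $\Delta_\gamma+\tau>0$. Then $\zeta_{\rm rel}(s):=\zeta(s,\Delta_\gamma+\tau)-\zeta(s,\Delta_F+\tau)$ tends to $\nu$ as $s\downarrow0$ and has a right derivative at $0$, and
\[
\exp\big(-\zeta_{\rm rel}'(0+)\big)=\frac{F(-\tau)}{\mathrm M(\Phi)},
\]
where $\mathrm M(\Phi)=\exp\big(\frac1{4\pi^2}\int_0^{2\pi}\!\int_0^{2\pi}\log\Phi\,dt_1dt_2\big)$ is the Mahler measure of $\Phi$.
\end{theorem}

Section \ref{sec-freq} contains the key algebraic theorem. Sections \ref{sec-laplace} and \ref{sec-general} deduce Theorem \ref{thm-main} from it and Theorem \ref{thm-known}. Sections \ref{sec-sa}--\ref{sec-det} treat spiral cones and prove Theorems \ref{thm-lap} and \ref{thm-det}. Theorem \ref{thm-pan} is proved in Section \ref{sec-pan}. Appendix \ref{sec-app} records the form of Kre\u\i n's formula used in the examples.

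%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The frequencies of a rational function}\label{sec-freq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $\mu\in\R^N$ has rationally independent entries, so $k\mapsto k\cdot\mu$ is injective on $\Z^N$. We write $\T^N\subset\C^N$ for the unit torus.

\begin{theorem}\label{thm-freq}
Let $p,q$ be Laurent polynomials in $N$ variables, with $q$ nowhere zero on $\T^N$, and let $p/q=\sum_{k\in\Z^N}c(k)z^k$ on $\T^N$. Then
\[
\Omega:=\{k\cdot\mu\ |\ c(k)\ne0\}
\]
is either locally finite or dense in $\R$.
\end{theorem}

For $\mu=(1,\sqrt2)$, the function $1/(3-z_1-z_2)$ gives the first case and $1/(3-z_1-z_2^{-1})$ gives the second. One-sided expansions of the first kind underlie the Fourier quasicrystals of Kurasov and Sarnak \cite{KS}. The difficulty in general is that the coefficients $c(k)$ may vanish through cancellation.

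The idea is that $c$ satisfies recurrences, with polynomial coefficients, whose steps $v$ have $v\cdot\mu$ as small as we please. A gap in $\Omega$ therefore spreads. The dimension count that produces recurrences goes back to Bernstein \cite{Ber}; compare Loeser and Sabbah \cite{LS}. We need to carry it out inside slabs and along a subvariety.

For a function $f$ on $\Z^N$ put $(T_vf)(k)=f(k+v)$. For an integer $L\ge1$, let $W_L$ be the span of the functions $Q\,T_vc$, where $Q$ is a polynomial in $k$ of degree at most $L$ and $|v|\le L$. These functions are the Fourier coefficients of $Q(z\partial_z)(z^{-v}p/q)$. This has the form $\tilde p/q^{L+1}$, where $\tilde p$ is a Laurent polynomial with exponents $\mathcal O(L)$. Hence
\begin{equation}\label{growth}
\dim W_L\le C_0L^N .
\end{equation}

Assume from now on that $\Omega$ is not locally finite. Define the slabs
\[
S_t:=\{k\in\Z^N\ |\ |k\cdot\mu|\le t\},
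\]
and let $Z_t\subset\C^N$ be the Zariski closure of $S_t\cap\supp c$. Some $Z_t$ is infinite, so $d:=\max_t\dim Z_t\ge1$. Fix $t_0$ and an irreducible component $Z$ of $Z_{t_0}$ of dimension $d$. Put
\[
H:=\{h\in\Z^N\ |\ Z+h=Z\}.
\]
Call a function $f$ \emph{thin} on a set $S\subset\Z^N$ if $Z\cap S\cap\supp f$ is not Zariski dense in $Z$. Since $Z$ is irreducible, thinness is preserved under finite sums of functions and finite unions of sets. By construction,
\begin{equation}\label{notthin}
c\ \text{ is not thin on }S_{t_0}.
\end{equation}
Call $h_1,\dots,h_n\in H$ \emph{independent} if there is a $t$ such that, for polynomials $Q_i$, the function $\sum_iQ_i\,T_{h_i}c$ is thin on $S_t$ only when all $Q_i$ vanish on $Z$. By \eqref{notthin}, the single element $0$ is independent.

\begin{lemma}\label{lem-count}
Let $\mathcal N(L,t')$ be the number of cosets of $H$ that meet $\{v\in S_{t'}\,|\,|v|\le L\}$. If there are $n$ independent elements, then for every $t'>0$,
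\[
\limsup_{L\to\infty}\ n\,\mathcal N(L,t')\,L^{d-N}\le d!\,C_0 .
\]
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_n$ and $t$ be as in the definition. The Zariski closure of $S_{t+2t'}\cap\bigcup_i\supp T_{h_i}c$ has dimension at most $d$, so none of its components other than $Z$ contains $Z$. Choose a polynomial $Q_0$ that vanishes on those components but not identically on $Z$. Then the functions $f_i:=Q_0T_{h_i}c$ vanish on $S_{t+2t'}\setminus Z$.

Choose representatives $v\in S_{t'}$, $|v|\le L$, of the cosets counted by $\mathcal N(L,t')$. Suppose that
\[
\sum_vT_vg_v=0,\qquad g_v=\sum_iQ_{v,i}f_i ,
\]
with polynomials $Q_{v,i}$. Fix one representative $v_0$ and evaluate at $k-v_0$, where $k\in Z\cap S_t$. The point $k+v-v_0$ lies in $S_{t+2t'}$, so the term $g_v(k+v-v_0)$ vanishes unless $k\in Z+v_0-v$. For $v\ne v_0$ this translate meets $Z$ in a proper subvariety. Therefore $g_{v_0}$ is thin on $S_t$, and by independence all $Q_{v_0,i}$ vanish on $Z$.

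Some $d$ of the coordinates are algebraically independent on $Z$. Let the $Q_{v,i}$ range over the polynomials of degree at most $L$ in these coordinates. We obtain a space of functions of dimension at least $n\,\mathcal N(L,t')L^d/d!$. It lies in $W_{L+L_0}$, with $L_0$ independent of $L$. Now apply \eqref{growth}.
\end{proof}

\begin{lemma}\label{lem-H}
The group $H\cdot\mu$ is dense in $\R$, and the size of an independent family is bounded.
\end{lemma}

\begin{proof}
Let $d'$ be the rank of $H$. The variety $Z$ is invariant under the complex span of $H$, so $d'\le d$.

Suppose $d'=0$, and let $t'\ge|\mu_N|$. Choosing $v_1,\dots,v_{N-1}$ first and $v_N$ last, we get $\mathcal N(L,t')\ge C_1t'L^{N-1}$ for large $L$, where $C_1>0$ does not depend on $t'$. Since $d\ge1$, Lemma \ref{lem-count} with $n=1$ gives $C_1t'\le d!\,C_0$. This is false for large $t'$.

So there is a nonzero $h\in H$. Put $t'=|h\cdot\mu|$. Any $v\in\Z^N$ can be moved into $S_{t'}$ by adding a multiple of $h$ of size $\mathcal O(|v|)$. Hence $\mathcal N(L,t')\ge C_2L^{N-d'}$ for large $L$, with $C_2>0$. Lemma \ref{lem-count} now gives $d'=d$ and $n\le d!\,C_0/C_2$.

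If $d=1$, then $Z$ is a line parallel to $h$. Such a line has only finitely many points in $S_{t_0}$, contrary to \eqref{notthin}. Thus $d'\ge2$, and a subgroup of $\R$ of rank at least two is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-freq}]
Let $\mathcal F$ be the space of functions on $\Z^N$ modulo those that are thin on every $S_t$. Multiplication by a polynomial is zero on $\mathcal F$ if the polynomial vanishes on $Z$, and is bijective otherwise. So $\mathcal F$ is a vector space over the function field $\mathbb K=\C(Z)$. For $h\in H$, the shift $T_h$ acts on $\mathcal F$ semilinearly.

Let $\mathcal M\subset\mathcal F$ be the $\mathbb K$-span of the $T_hc$, $h\in H$. We claim that $\dim\mathcal M<\infty$. Suppose that $T_{h_1}c,\dots,T_{h_n}c$ are linearly independent in $\mathcal F$. For each $t$, the vectors in $\mathbb K^n$ which, after clearing denominators, give a combination that is thin on $S_t$ form a subspace. These subspaces decrease as $t$ grows and have zero intersection, so one of them is zero. Thus $h_1,\dots,h_n$ are independent, and Lemma \ref{lem-H} proves the claim.

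For $\delta>0$ let $\mathcal M_\delta$ be the span of the $T_hc$ with $h\in H$ and $|h\cdot\mu|<\delta$. By finite dimensionality there is $\delta_0>0$ such that $\mathcal M_\delta$ equals a fixed space $\mathcal M_0$ for all $\delta\le2\delta_0$. If $|h\cdot\mu|<\delta_0$, then
\[
T_h\mathcal M_0=T_h\mathcal M_{\delta_0}\subset\mathcal M_{2\delta_0}=\mathcal M_0 .
\]
Since $H\cdot\mu$ is dense, every element of $H$ is a sum of such $h$. As $c\in\mathcal M_0$, we conclude that
\begin{equation}\label{small}
\mathcal M_\delta=\mathcal M\qquad\text{for every }\delta>0 .
\end{equation}

Now suppose that $\Omega$ misses an interval $(\omega-2\delta,\omega+2\delta)$. Then each $T_hc$ with $|h\cdot\mu|<\delta$ vanishes on $S':=\{k\,|\,|k\cdot\mu-\omega|<\delta\}$. By \eqref{small}, $T_hc$ is thin on $S'$ for \emph{every} $h\in H$. Equivalently, $c$ is thin on every $S'+h$. Finitely many of these sets cover $S_{t_0}$, because $H\cdot\mu$ is dense. This contradicts \eqref{notthin}, so $\Omega$ is dense.
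\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laplace transforms}\label{sec-laplace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call $R(z,x)$ \emph{regular} if, for some integer $d$ and some $x_*>0$, it is holomorphic and $\mathcal O(|x|^d)$ for $z$ in a fixed neighborhood of $\T^N$ and complex $x$ with $|x|\ge x_*$. Then
\[
R(z,x)=\sum_{k\in\Z^N}c_k(x)z^k,\qquad c_k(x)=\sum_{n\ge-d}c_{k,n}x^{-n},\qquad|c_k(x)|\le Ce^{-\delta|k|}|x|^d
\]
for some $\delta>0$. We put $\Omega(R):=\{k\cdot\mu\,|\,c_k\not\equiv0\}$ and abbreviate $(e^{i\mu_1x},\dots,e^{i\mu_Nx})$ to $e^{i\mu x}$.

\begin{lemma}\label{lem-laplace}
Let $R$ be regular, let $x_0>x_*$, and put
\[
\mathcal L(s):=\int_{x_0}^\infty e^{-sx}R(e^{i\mu x},x)\,dx,\qquad\Re s>0 .
\]
\begin{enumerate}[(1)]
\item If $\Omega(R)$ is locally finite, then $\mathcal L$ is of logarithmic type in $\C$, with singularities only in $i\Omega(R)$.
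\item In every case, $\mathcal L$ does not extend holomorphically to a neighborhood of any point of $i\Omega(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\mathcal L(s)=\sum_k\mathcal L_k(s-ik\cdot\mu)$, where $\mathcal L_k(s)=\int_{x_0}^\infty e^{-sx}c_k(x)\,dx$. The series for the exponential integrals \cite[5.1.12]{AS} gives
\begin{equation}\label{Lk}
\mathcal L_k(s)=\sum_{n=0}^d\frac{n!\,c_{k,-n}}{s^{n+1}}-\log s\sum_{n\ge1}c_{k,n}\frac{(-s)^{n-1}}{(n-1)!}+\text{an entire function}.
\end{equation}
Here we may sum over $n$ because $c_{k,n}=\mathcal O(x_*^n)$ and $x_0>x_*$. The coefficient of $\log s$ is entire. For $\pm\Im s\ge1$ we can also turn the path of integration into $x_0\mp i[0,\infty)$, which gives
\[
|\mathcal L_k(s)|\le C'e^{-\delta|k|}e^{-x_0\Re s}.
\]
So on a strip $|\Im s|<t$, the terms with $|k\cdot\mu|\ge t+1$ add up to a holomorphic function. Only finitely many other terms are nonzero, and \eqref{Lk} describes them.

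(2) Suppose that $\mathcal L$ extends holomorphically across $iI$, where $I$ is an open interval that meets $\Omega(R)$. Let $n$ be the least index such that $c_{k,n}\ne0$ for some $k$ with $k\cdot\mu\in I$. Choose $\varphi\in C_c^\infty(I)$ with $\varphi(k\cdot\mu)\ne0$ for one such $k$, and put $\psi(u)=\int\varphi(t)e^{itu}dt$. Letting $\Re s\downarrow0$, we get
\[
\int_{x_0}^\infty\psi(y-x)R(e^{i\mu x},x)\,dx=\int\varphi(t)e^{ity}\mathcal L(it)\,dt=\mathcal O(y^{-\infty}),\qquad y\to\infty .
\]
On the left, the region $|y-x|>y/2$ contributes $\mathcal O(y^{-\infty})$. In the remaining region insert $R(e^{i\mu x},x)=\sum_lx^{-l}f_l(x)$, where $f_l(x)=\sum_kc_{k,l}e^{ik\cdot\mu x}$, and expand $x^{-l}$ by Taylor's formula at $y$. For $l<n$ all the convolutions $(u^j\psi)*f_l$ vanish, since $f_l$ has no frequency in $I$. The left side is therefore
\[
2\pi y^{-n}\sum_k\varphi(k\cdot\mu)\,c_{k,n}\,e^{ik\cdot\mu y}+\mathcal O(y^{-n-1}).
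\]
The sum is a nonzero almost periodic function of $y$, so it does not tend to zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-cont}
Suppose that for large $\Re s$,
\[
\zeta(s)=e(s)\int_{x_0}^\infty e^{-sx}f(x)\,dx+\phi(s),\qquad f(x)\sim\sum_{j\ge0}e^{\sigma_jx}R_j(e^{i\mu x},x)\quad(x\to\infty).
\]
Here $e\not\equiv0$ is entire, $\phi$ is meromorphic on $\C$, $f$ is continuous, the $R_j$ are regular, and $\sigma_0>\sigma_1>\cdots\to-\infty$.
\begin{enumerate}[(1)]
\item If all $\Omega(R_j)$ are locally finite, then $\zeta$ is of logarithmic type in $\C$.
\item If $\Omega(R_j)$ is locally finite for $j<J$ and $\Omega(R_J)$ is dense, then $\zeta$ is of logarithmic type in $\Re s>\sigma_J$, and $\Re s=\sigma_J$ is a natural boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $J$. Increasing $x_0$ changes the integral by an entire function, so we may apply Lemma \ref{lem-laplace} to $R_0,\dots,R_J$. Let $\mathcal L^{(j)}$ be their transforms. The integral equals $\sum_{j\le J}\mathcal L^{(j)}(s-\sigma_j)$ plus a function holomorphic in $\Re s>\sigma_{J+1}$. This proves (1) and the first claim in (2).

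In case (2), all branches of the terms with $j<J$ are holomorphic across $\Re s=\sigma_J$. If a branch of $\zeta$ extended meromorphically near a point of this line, then $\mathcal L^{(J)}$ would extend holomorphically across some interval of the imaginary axis. Lemma \ref{lem-laplace}(2) forbids this.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\zeta$-function of a general realization}\label{sec-general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{thm-main}. Choose a large $x_0$ such that no eigenvalue lies on the circle $|\la|=e^{x_0}$. The complex powers of $A_\dD$ are obtained by integrating $\la^{-s}(A_\dD-\la)^{-1}$ in along the ray $\arg\la=\theta$, around this circle, and back out along the ray \cite{See}. The eigenvalues inside the circle are omitted, which changes $\zeta$ by an entire function. Integrating by parts $\ell-1$ times and taking traces, we get the usual formula
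\begin{equation}\label{zetaint}
\zeta(s,A_\dD)=e_\ell(s)\int_{x_0}^\infty e^{-sx}f(x)\,dx+\phi(s),\qquad e_\ell(s):=\frac{e^{i(\pi-\theta)s}\,\Gamma(\ell)}{\Gamma(s)\Gamma(\ell-s)}.
\end{equation}
Here $f(x)$ is the left side of \eqref{gkm} at $\la=e^{x+i\theta}$, and $\phi$ is holomorphic except for possible poles at $s=1,\dots,\ell-1$.

Replace $\mu_1,\dots,\mu_N$ by a basis of the group they generate, and absorb the constants involving $\theta$. Then \eqref{gkm} reads
\[
f(x)\sim\sum_je^{\sigma_jx}R_j(e^{i\mu x},x),\qquad R_j=p_j/q_j,
\]
where $\mu$ has rationally independent entries and $p_j,q_j$ are Laurent polynomials in $z$ and polynomials in $x$. Since the ray is interior to $\Lambda$, the function $q_j(e^{i\mu x},x)$ has no zeros with $\Re x$ large and $|\Im x|$ small.

\begin{lemma}
Each $R_j$ is regular, and $\Omega(R_j)$ is either locally finite or dense.
\end{lemma}

\begin{proof}
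Let $q(z)x^d$ be the leading term of $q_j$ as a polynomial in $x$. Suppose that $q(z^0)=0$ for some $z^0\in\T^N$. By Kronecker's theorem there are real $x_n\to\infty$ with $e^{i\mu x_n}\to z^0$. Uniformly for complex $w$ near $0$,
\[
x_n^{-d}\,q_j(e^{i\mu(x_n+w)},x_n+w)\longrightarrow q(z^0e^{i\mu w}).
\]
The limit vanishes at $w=0$. It is not identically zero, because its frequencies are distinct. By Hurwitz's theorem, $q_j(e^{i\mu x},x)$ has zeros $x_n+w_n$ with $w_n\to0$, which is impossible. So $q$ has no zero on $\T^N$, and it follows that $R_j$ is regular.

Each Fourier coefficient $c_k(x)$ of $R_j$ that is not identically zero has at most countably many zeros. Choose a large $x_1$ that is not a zero of any of them. Then $\Omega(R_j)$ is the set of frequencies of the rational function $R_j(\,\cdot\,,x_1)$, and Theorem \ref{thm-freq} applies.
\end{proof}

By this lemma, one of the two cases of Proposition \ref{prop-cont} applies to \eqref{zetaint}. In the second case $\sigma_J\le0$, by Theorem \ref{thm-known}(1). The two cases exclude each other, so Theorem \ref{thm-main} is proved.

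%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-adjoint realizations on spiral cones}\label{sec-sa}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Laplacian of \eqref{spiral} is the elliptic cone operator
\[
\Delta=-\frac1{(1+\eps\cos2y)\,r^2}\Big((r\partial_r-\beta\partial_y)^2+\nu^2\partial_y^2\Big).
\]
With $\vartheta=y+\beta\log r$, the function $z=r^\nu e^{i\vartheta}$ is a conformal coordinate, since
\[
g_\beta=(1+\eps\cos 2y)\,\nu^{-2}|z|^{2/\nu-2}|dz|^2 .
\]
Give $X$ a complex structure and choose disjoint coordinate discs, with coordinates $z_1,\dots,z_n$. Take a conformal metric which equals $g_{\beta_j}$ on the $j$th disc and is smooth away from the centers. We always apply $\Delta$ on the complement of the centers. The Dirichlet integral is conformally invariant and points have zero capacity. Hence the Friedrichs realization $\Delta_F$ has as its form domain the ordinary Sobolev space $H^1(X)$. We denote its operator domain by $\dD_F$.

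Let $\chi$ be a real cutoff, supported in the disc and equal to $1$ near $0$. Define the dipoles
\[
h_j:=\chi(z_j)\,\Re\frac1{z_j},\qquad h_a:=\sum_ja_jh_j\quad(a\in\C^n).
\]
They lie in $L^2$ because $\nu<1$, and $\Delta h_a$ is smooth and supported away from the centers. So $h_a\in\dD_{\max}$, while $h_a\notin H^1(X)$ for $a\ne0$. For $v\in\dD_F$ define $b(v)\in\C^n$ by
\[
b_j(v):=\langle\Delta v,h_j\rangle-\langle v,\Delta h_j\rangle .
\]
This vanishes on $\dD_{\min}$. Let $V\subset\C^n$ be a subspace, $\Pi$ the orthogonal projection onto $V$, and $\Theta$ a Hermitian operator on $V$. We define $\Delta_{V,\Theta}$ to be $\Delta$ on
\[
\dD_{V,\Theta}:=\{v+h_a\ |\ v\in\dD_F,\ a\in V,\ \Pi b(v)=\Theta a\}.
\]
It is symmetric, because for $u=v+h_a$ and $u'=v'+h_{a'}$ we have
\[
\langle\Delta u,u'\rangle-\langle u,\Delta u'\rangle=\langle b(v),a'\rangle-\langle a,b(v')\rangle .
\]

For $\tau>0$, the function
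\[
u_a:=h_a-(\Delta_F+\tau)^{-1}(\Delta+\tau)h_a
\]
solves $(\Delta+\tau)u_a=0$. Define a real symmetric matrix $E(\tau)$ by $\langle E(\tau)a,a'\rangle=\langle u_a,(\Delta+\tau)h_{a'}\rangle$. The definition of $b$ gives $b(u_a-h_a)=-E(\tau)a$. The \emph{secular function} is
\begin{equation}\label{secular}
F(-\tau):=\det\big(\Theta+\Pi E(\tau)|_V\big).
\end{equation}

\begin{proposition}\label{prop-E}
For all sufficiently small $\eps>0$ there are $\rho_j>0$ and $\kappa_j\in\C$ with $0<|\kappa_j|<\rho_j$ such that, as $\tau\to\infty$,
\[
E(\tau)=\tau^\nu\diag\big(\Phi_j(\log\tau)\big)+\mathcal O(\tau^{-\infty}),\qquad\Phi_j(x):=\rho_j+\Re(\kappa_je^{i\beta_jx}).
\]
\end{proposition}

\begin{proof}
All functions and vectors in this proof are real, except for the parameter $c$ below. For $u=h_a+v$ with $v\in H^1(X)$, define the renormalized energy
\[
J_\tau(u):=\langle\Delta h_a,h_a\rangle+2\langle\Delta h_a,v\rangle+\|dv\|^2+\tau\|u\|^2 .
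\]
It is unchanged when $(h_a,v)$ is replaced by $(h_a+\varphi,v-\varphi)$, where $\varphi$ is smooth with compact support away from the centers. So it does not depend on $\chi$. Completing the square gives
\begin{equation}\label{square}
J_\tau(u_a+v)=\langle E(\tau)a,a\rangle+\|dv\|^2+\tau\|v\|^2 .
\end{equation}
Thus $\langle E(\tau)a,a\rangle$ is the minimum of $J_\tau$.

We pose the same minimum problem on the infinite cone $(\C,g_\beta)$, with the dipole $\chi\Re(c/z)$, $c\in\C$, and with $v\in H^1_{\rm loc}(\C)$ such that $\|dv\|+\|v\|<\infty$. Call the minimum $\mathcal E_\beta(\tau,c)$. The analogue of \eqref{square} holds there.

\emph{Localization.} Let $u$ be the minimizer of either problem. By the formula for $u_a$, the norm $\|u\|$ is bounded for $\tau\ge1$. Let $\eta$ be a smooth function that vanishes near the singular points, with $d\eta$ compactly supported. Testing the equation with $\eta^2u$ gives
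\[
\|d(\eta u)\|^2+\tau\|\eta u\|^2=\|u\,d\eta\|^2 .
\]
Applying this to a sequence of nested cutoffs shows that $\|u\,d\eta\|=\mathcal O(\tau^{-\infty})$. Now take $\eta=1-\chi$ on each disc and $\eta=1$ elsewhere. By \eqref{square},
\[
J_\tau\big((1-\eta)u\big)=J_\tau(u)+\mathcal O(\tau^{-\infty}).
\]
The function $(1-\eta)u$ is supported in the discs, so it can be moved from $X$ to the cones or from the cones to $X$. Hence
\[
\langle E(\tau)a,a\rangle=\sum_ja_j^2\,\mathcal E_{\beta_j}(\tau,1)+\mathcal O(\tau^{-\infty}).
\]

\emph{Scaling.} The map $(r,y)\mapsto(e^tr,y)$ multiplies $g_\beta$ by $e^{2t}$ and $z$ by $e^{(\nu+i\beta)t}$. The first three terms of $J_\tau$ are conformally invariant. Therefore
\[
\mathcal E_\beta(\tau,c)=\mathcal E_\beta\big(1,c\,\tau^{(\nu+i\beta)/2}\big).
\]
Since $\mathcal E_\beta(1,c)$ is a real quadratic form in $c$, it equals $\rho|c|^2+\Re(\kappa c^2)$ for some $\rho\in\R$ and $\kappa\in\C$. So $\mathcal E_\beta(\tau,1)=\tau^\nu\big(\rho+\Re(\kappa\tau^{i\beta})\big)$.

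\emph{The constants.} For $\eps=0$, rotation invariance gives $\kappa=0$. Also $\rho>0$, because the minimum is strictly increasing in $\tau$. The minimizer for $\eps=0$ and $\tau=1$ is
\[
u^0=C_\nu K_\nu(r)\,\Re(ce^{-i\vartheta}),\qquad C_\nu=2^{1-\nu}/\Gamma(\nu).
\]
Turning on $\eps$ adds $\eps\int u^2\cos2y\;d\mathrm{vol}_0$ to $J_1(u)$, where $d\mathrm{vol}_0=\nu^{-1}r\,dr\,d\vartheta$. For $u=u^0+v$, this term differs from its value at $u^0$ by at most $\eps(2\|u^0\|\|v\|+\|v\|^2)$. In view of \eqref{square}, the minimum changes by
\[
\eps\int(u^0)^2\cos(2\vartheta-2\beta\log r)\,d\mathrm{vol}_0+\mathcal O(\eps^2).
\]
Integrating over $\vartheta$, we find that $\rho$ changes by $\mathcal O(\eps^2)$ and that
\[
\kappa=\eps\,\frac{\pi C_\nu^2}{2\nu}\int_0^\infty K_\nu(r)^2r^{1-2i\beta}\,dr+\mathcal O(\eps^2).
\]
By \cite[6.576.4]{GR}, the last integral equals
\[
2^{-1-2i\beta}\,\frac{\Gamma(1-i\beta)^2\,\Gamma(1+\nu-i\beta)\,\Gamma(1-\nu-i\beta)}{\Gamma(2-2i\beta)}\ne0 .
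\]
Hence $0<|\kappa|<\rho$ for small $\eps>0$.
\end{proof}

In particular $F(-\tau)\ne0$ for all large $\tau$. For such $\tau$ and any $f\in L^2$, we can choose $a\in V$ so that $(\Delta_F+\tau)^{-1}f+u_a\in\dD_{V,\Theta}$. Thus $\Delta_{V,\Theta}+\tau$ is onto for all large $\tau$. It follows that $\Delta_{V,\Theta}$ is self-adjoint and bounded below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\zeta$-function on spiral cones}\label{sec-zeta}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{thm-lap}. Apply Theorem \ref{thm-krein} with $\theta=\pi$ to the space $\{v+h_a\,|\,v\in\dD_F,\ a\in V\}$ and the maps $B_0u=a$ and $B_1u=\Theta a-\Pi b(v)$. The function $F$ of that theorem is then \eqref{secular}, and
\begin{equation}\label{zetaspiral}
\zeta(s,\Delta_{V,\Theta})=\frac{s\sin\pi s}\pi\int_{x_0}^\infty e^{-sx}\log F(-e^x)\,dx+\zeta(s,\Delta_F)+\text{an entire function}.
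\end{equation}
By Theorem \ref{thm-known}(2), $\zeta(s,\Delta_F)$ is meromorphic on $\C$. We take $n\ge2$ and
\[
\beta_1=1,\qquad\beta_n=\sqrt2,\qquad\beta_j=0\quad\text{for }1<j<n ,
\]
and we shall apply Proposition \ref{prop-cont} with $\mu=(1,\sqrt2)$. Write
\[
\Phi_j(x)=\rho_j-|\kappa_j|\cos t_j,\qquad t_j=\beta_jx+\text{const}.
\]

\emph{The case $\sigma=0$.} Let $n=2$, let $V$ be spanned by $(1,1)$, and let $\Theta=\gamma\in\R$. This defines $\Delta_\gamma$. Proposition \ref{prop-E} gives \eqref{Phi} with $\Phi=(\Phi_1+\Phi_2)/2$, and
\[
\log F(-e^x)\sim\nu x+\log\Phi+\sum_{l\ge1}\frac{(-1)^{l+1}}l\,e^{-l\nu x}\Big(\frac\gamma\Phi\Big)^l .
\]
All coefficients are regular. Put $\alpha_j=|\kappa_j|/(\rho_1+\rho_2)>0$, so that $\alpha_1+\alpha_2<1$. Then
\[
\log\Phi=\text{const}-\sum_{l\ge1}\frac1l\,(\alpha_1\cos t_1+\alpha_2\cos t_2)^l .
\]
Every Fourier coefficient of this sum, as a function of $(t_1,t_2)$, is strictly positive. So the leading term has all nonzero elements of $\Z+\sqrt2\,\Z$ among its frequencies. By Proposition \ref{prop-cont}(2), $\Re s=0$ is a natural boundary.

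\emph{The case $\sigma<0$.} Choose $n\ge2$ so large that $\nu:=|\sigma|/(2n-2)<1$. Let $V=\C^n$ and let $\Theta$ be the adjacency matrix of the path with vertices $1,\dots,n$. Then
\[
\log F(-e^x)\sim n\nu x+\sum_j\log\Phi_j+\sum_{l\ge1}\frac{(-1)^{l+1}}l\,e^{-l\nu x}\Tr\Big(\big(\Theta\diag(\Phi_j^{-1})\big)^l\Big).
\]
The trace is a sum over the closed walks of length $l$ on the path, with a factor $\Phi_j^{-1}$ for each visit to $j$. Only $\Phi_1$ and $\Phi_n$ depend on $x$. A closed walk of length $l<2n-2$ cannot visit both ends. So all terms preceding $l=2n-2$ have their frequencies in the locally finite set $\Z\cup\sqrt2\,\Z$.

For $l=2n-2$, the walks that visit both ends contribute a positive multiple of $\Phi_1^{-1}\Phi_n^{-1}$. The geometric series shows that all Fourier coefficients of this function of $(t_1,t_n)$ are positive. Hence every $k_1+k_2\sqrt2$ with $k_1k_2\ne0$ is a frequency of this term. By Proposition \ref{prop-cont}(2), the natural boundary is $\Re s=-(2n-2)\nu=\sigma$. This proves Theorem \ref{thm-lap}.

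%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relative determinant}\label{sec-det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{thm-det}. For $t\ge0$ the function $F(-t-\tau)$ has no zero, and it tends to $+\infty$ with $t$. So $f(t):=\log F(-t-\tau)$ is real and smooth. By \eqref{krein}, $f'(t)$ is the trace of $(\Delta_\gamma+\tau+t)^{-1}-(\Delta_F+\tau+t)^{-1}$. Hence for $0<s<1$,
\begin{align*}
\frac\pi{\sin\pi s}\,\zeta_{\rm rel}(s)&=\int_0^\infty t^{-s}f'(t)\,dt\\
&=\int_0^1t^{-s}f'(t)\,dt-f(1)+s\int_0^\infty e^{-sx}f(e^x)\,dx .
\end{align*}
As $s\downarrow0$, the first two terms together tend to $-f(0)$. By \eqref{Phi},
\[
f(e^x)=\nu x+\sum_{k\in\Z^2}c_ke^{ik\cdot\mu x}+\mathcal O(e^{-\nu x}),
\]
where $\sum|c_k|<\infty$ and $c_0=\log\mathrm M(\Phi)$. By dominated convergence, the last term is therefore
\[
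\frac\nu s+\sum_kc_k\,\frac s{s-ik\cdot\mu}+\mathcal O(s)=\frac\nu s+\log\mathrm M(\Phi)+o(1).
\]
Thus $\zeta_{\rm rel}(s)=\nu+s\big(\log\mathrm M(\Phi)-\log F(-\tau)\big)+o(s)$, as claimed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Paneitz operator on an exact cone}\label{sec-pan}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{thm-pan}. The Paneitz operator \cite{Pan} of a four-manifold is
\[
P=\Delta^2+d^*\big(\tfrac23\,\mathrm{Scal}\cdot g-2\,\mathrm{Ric}\big)d ,
\]
and it satisfies $P_{e^{2\varphi}g}=e^{-4\varphi}P_g$. Our cone is conformal to the product $\R\times\Sigma\times S^1$. So near the tip, with $D=-ir\partial_r$,
\[
P=r^{-4}\Big((D^2+\Delta_{S^1}+\Delta_\Sigma)^2-\tfrac43(D^2+\Delta_{S^1})+\tfrac23\Delta_\Sigma\Big),
\]
and the radial measure is $r^3dr$. Let $\psi$ be a real eigenfunction of $\Delta_\Sigma$ with eigenvalue $\la_*\in(0,2/9)$, normalized in $L^2(\Sigma\times S^1)$. Then $P(f(r)\psi)=r^{-4}(p(D)f)\psi$, where
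\[
p(\xi)=\xi^4-(\tfrac43-2\la_*)\xi^2+\la_*^2+\tfrac23\la_*=(\xi^2-a^2)(\xi^2-b^2),\qquad a>b>0 .
\]
The quantity
\[
\frac ab+\frac ba=\frac{\frac43-2\la_*}{(\la_*^2+\frac23\la_*)^{1/2}}
\]
is strictly decreasing in $\la_*$. So $a/b$ is irrational for all but countably many $\la_*$. The first nonzero eigenvalue of a hyperbolic surface of genus two is continuous on Teichm\"uller space and tends to zero when a separating geodesic is pinched \cite{Bus}. We may therefore fix $\Sigma$ and $\psi$ with $a/b$ irrational.

\subsection*{The realizations}
Order the roots as $(\xi_1,\dots,\xi_4)=(a,-b,-a,b)$. Then $p'$ is positive at the first two and negative at the last two. For $u\in\dD_{\max}$, the component $f(r)=\langle u(r,\cdot),\psi\rangle$ satisfies $r^{-4}p(D)f\in L^2(r^3dr)$ near $0$. Variation of constants gives
\[
f(r)=\sum_{j=1}^4c_j(u)\,|p'(\xi_j)|^{-1/2}\,r^{i\xi_j}+\mathcal O(r^2).
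\]
This expansion may be differentiated three times with $D$, and the $c_j$ are continuous in the graph norm. Put $c_+=(c_1,c_2)$ and $c_-=(c_3,c_4)$. If $u'\in\dD_{\max}$ has the form $\tilde f(r)\psi$ and is supported near the tip, Green's formula reads
\begin{equation}\label{green}
-i\big(\langle Pu,u'\rangle-\langle u,Pu'\rangle\big)=\langle c_+(u),c_+(u')\rangle-\langle c_-(u),c_-(u')\rangle .
\end{equation}

The left side of \eqref{green} defines a nondegenerate Hermitian form on $\dD_{\max}/\dD_{\min}$. Let $\chi(r)$ be a cutoff equal to $1$ near the tip. The quotient is the orthogonal sum of the span of the four functions $\chi r^{i\xi_j}\psi$ and the subspace $\{c_\pm=0\}$. Complex conjugation preserves the second summand and reverses the sign of the form. So that summand has signature zero, and we can fix a Lagrangian subspace in it. Let $\dD\subset\dD_{\max}$ be spanned by the preimage of this subspace and the functions $\chi r^{i\xi_j}\psi$. For $U\in\mathrm U(2)$, the operator $P$ is self-adjoint on
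\[
\{u\in\dD\ |\ c_+(u)=Uc_-(u)\}.
\]
This is $P_U$. It is admissible, so its zeta function is meromorphic in $\Re s>0$.

\subsection*{The model solutions}
Consider the Mellin--Barnes integral, a Meijer $G$-function,
\[
G(w):=\frac1{2\pi i}\int_{\Re t=1}\prod_{j=1}^4\Gamma\Big(t+\frac{i\xi_j}4\Big)\,w^{-t}\,dt,\qquad|\arg w|<2\pi .
\]
It satisfies $\prod_j(w\partial_w-i\xi_j/4)\,G=wG$. Moving the contour to the right shows that $G$ and its derivatives decay faster than any power along rays. Moving it to the left gives
\[
G(w)=\sum_jw^{i\xi_j/4}\prod_{k\ne j}\Gamma\Big(\frac{i(\xi_k-\xi_j)}4\Big)+\mathcal O(|w|^{1/2}),\qquad w\to0 .
\]
For $\tau=e^x$ and $l=0,1$, the functions
\[
v_l(r):=G\big(4^{-4}\tau r^4e^{i\pi/2-2\pi il}\big)
\]
solve $r^{-4}p(D)v=i\tau v$ on $(0,\infty)$. Their boundary values have the form
\begin{equation}\label{bv}
c_j(v_l)=C_j\,e^{i\xi_jx/4}\,e^{\pi l\xi_j/2},\qquad C_j\ne0 .
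\end{equation}
The $\xi_j$ are distinct, so all $2\times2$ minors of this $4\times2$ matrix are nonzero.

For $v$ in the span of $v_0$ and $v_1$, Green's formula on $(0,\infty)$ gives $|c_+(v)|^2-|c_-(v)|^2=2\tau\|v\|^2$. Hence on this span $c_-=\mathsf S(x)c_+$, for a matrix with $\|\mathsf S(x)\|<1$. By \eqref{bv},
\[
\mathsf S(x)=\mathsf Z\,\mathsf S\,\mathsf Z,\qquad\mathsf Z=\diag(z_1,z_2),\qquad(z_1,z_2)=(e^{-iax/4},e^{ibx/4}),
\]
where $\mathsf S=\mathsf S(0)$. By Cramer's rule the entries of $\mathsf S$ are, up to sign, quotients of minors. So none of them is zero.

\subsection*{The zeta function}
Let $U,U'\in\mathrm U(2)$. The functions
\[
\chi v_l\psi-(P_{U'}-i\tau)^{-1}(P-i\tau)(\chi v_l\psi),\qquad l=0,1,
\]
lie in $\dD\cap\ker(P-i\tau)$. The function $(P-i\tau)(\chi v_l\psi)$ is supported in $\supp d\chi$, so its norm is $\mathcal O(\tau^{-\infty})$. The boundary values of these two solutions are therefore \eqref{bv} up to $\mathcal O(\tau^{-\infty})$. Theorem \ref{thm-krein} gives
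\begin{equation}\label{zetapan}
\zeta(s,P_U)-\zeta(s,P_{U'})=s\,e_1(s)\int_{x_0}^\infty e^{-sx}(R_U-R_{U'})\,dx+\text{an entire function},
\end{equation}
where
\[
R_U(z_1,z_2):=\log\det(1-U\mathsf Z\mathsf S\mathsf Z)=-\sum_{n\ge1}\frac1n\Tr\big((U\mathsf Z\mathsf S\mathsf Z)^n\big).
\]
This function is regular because $\|\mathsf S\|<1$. The frequency vector is $\mu=(-a/4,b/4)$.

For $j,k\ge1$ let $f_{jk}(U)$ be the coefficient of $z_1^{2j}z_2^{2k}$ in $R_U$. It is a homogeneous polynomial of degree $j+k$ in the entries of $U$. To see that it is not the zero polynomial, allow $U$ to be any complex matrix. We have
\begin{align*}
\det(1-U\mathsf Z\mathsf S\mathsf Z)=1&-U_{11}\mathsf S_{11}z_1^2-U_{22}\mathsf S_{22}z_2^2\\
&-(U_{12}\mathsf S_{21}+U_{21}\mathsf S_{12})z_1z_2+\det U\det\mathsf S\;z_1^2z_2^2 .
\end{align*}
Take $U_{11}=1/\mathsf S_{11}$ and $U_{22}=1/\mathsf S_{22}$, and solve the equations $U_{12}\mathsf S_{21}+U_{21}\mathsf S_{12}=0$ and $U_{12}U_{21}=U_{11}U_{22}$. The determinant becomes $1-z_1^2-z_2^2$, and the Taylor series of its logarithm contains every $z_1^{2j}z_2^{2k}$. Since $\mathrm U(2)$ is Zariski dense in the space of matrices, $f_{jk}$ does not vanish identically on $\mathrm U(2)$. By homogeneity it is not constant there. So its level sets in $\mathrm U(2)$ have measure zero.

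Put $\omega_{jk}=(kb-ja)/2\ne0$. Suppose that $\zeta(s,P_U)$ and $\zeta(s,P_{U'})$ both extend holomorphically near $i\omega_{jk}$. The factor $s\,e_1(s)$ does not vanish there, so \eqref{zetapan} and Lemma \ref{lem-laplace}(2) give $f_{jk}(U)=f_{jk}(U')$. Thus the matrices $U$ for which $\zeta(s,P_U)$ extends holomorphically near $i\omega_{jk}$ lie in a single level set of $f_{jk}$. It follows that for almost every $U$, all the points $i\omega_{jk}$ are singular. They are dense in the imaginary axis because $a/b$ is irrational. This proves Theorem \ref{thm-pan}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The difference of two resolvents}\label{sec-app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following is Kre\u\i n's formula combined with the contour method used in \cite{KLP1}. Let $\dD_{\min}\subset\dD\subset\dD_{\max}$. Let $B_0,B_1:\dD\to\C^d$ be continuous surjections whose kernels are the domains of admissible self-adjoint realizations $A_0,A_1$. If $\la$ is in the resolvent set of $A_i$, then $\dD$ is the direct sum of $\ker B_i$ and $\dD\cap\ker(A-\la)$. So $B_i$ maps the latter space isomorphically onto $\C^d$. Let $\mathbf u(\la)$ be the inverse of this isomorphism for $i=0$, and put $F(\la):=\det B_1\mathbf u(\la)$.

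\begin{theorem}\label{thm-krein}
On the common resolvent set,
\begin{equation}\label{krein}
\Tr\big((A_1-\la)^{-1}-(A_0-\la)^{-1}\big)=-\frac d{d\la}\log F(\la).
\end{equation}
If both resolvents are $\mathcal O(|\la|^{-1})$ far out on the ray $\arg\la=\theta$, then, with $e_1$ as in \eqref{zetaint},
\[
\zeta(s,A_1)-\zeta(s,A_0)=s\,e_1(s)\int_{x_0}^\infty e^{-sx}\log F(e^{x+i\theta})\,dx+\text{an entire function}.
\]
\end{theorem}

\begin{proof}
The difference $\mathbf u(\la)-\mathbf u(\la')$ takes values in $\ker B_0$, so it equals $(\la-\la')(A_0-\la)^{-1}\mathbf u(\la')$. Hence $\partial_\la\mathbf u=(A_0-\la)^{-1}\mathbf u$. Next,
\[
(A_1-\la)^{-1}=(A_0-\la)^{-1}-\mathbf u\,(B_1\mathbf u)^{-1}B_1(A_0-\la)^{-1},
\]
because the right side is a right inverse of $A-\la$ with values in $\ker B_1$. The trace of the difference is $-\Tr\big((B_1\mathbf u)^{-1}B_1\partial_\la\mathbf u\big)$, which is \eqref{krein}.

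The difference has rank at most $d$, so its trace norm is $\mathcal O(|\la|^{-1})$ on the ray. The derivation of \eqref{zetaint} therefore applies to it with $\ell=1$ and $f(x)=\frac d{dx}\log F(e^{x+i\theta})$. One integration by parts finishes the proof.
\end{proof}

\end{document}
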